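\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ttau}{\widetilde{\tau}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\mA}{\mathbf{A}}\newcommand{\mC}{\mathbf{C}}
\newcommand{\mD}{\mathbf{D}}\newcommand{\mE}{\mathbf{E}}
\newcommand{\mF}{\mathbf{F}}\newcommand{\mI}{\mathbf{I}}
\newcommand{\mK}{\mathbf{K}}\newcommand{\mL}{\mathbf{L}}
\newcommand{\mM}{\mathbf{M}}\newcommand{\mN}{\mathbf{N}}
\newcommand{\mP}{\mathbf{P}}\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mS}{\mathbf{S}}\newcommand{\mT}{\mathbf{T}}
\newcommand{\mX}{\mathbf{X}}\newcommand{\mZ}{\mathbf{Z}}
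\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}

\title{Flows in Subquadratic Space: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Brand, Song and Weng showed that the flow on every edge of a
minimum-cost flow can be computed to additive error $\epsilon$ with
$\tO(\sqrt n\log(W/\epsilon))$ passes over a stream of edges and
$\tO(n^{1.5}\log(W/\epsilon))$ space. Their proof simulates a robust
interior point method based on Lewis weights, and it relies on the
existing analysis of that method.

We prove the same theorem, including its time and query bounds, without
citing any result on interior point methods. The flow on an edge is the
arctangent of its reduced cost divided by a weight. Each iteration nudges
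the weights toward estimated leverage scores and takes one Newton step on
the vertex potentials. The convergence proof consists of one derivative
computation and one potential argument.
\end{abstract}

\section{Introduction}

An instance of minimum-cost flow is a directed graph $G=(V,E)$ with $n$
vertices and $m$ edges, capacities $u$, costs $c$, and demands $b\in\R^V$.
A flow $f\in\R^E$ is feasible if $0\le f\le u$ and the net inflow at each
vertex equals its demand. The task is to minimize $c^\top f$ over feasible
flows.

\paragraph{Streaming Algorithms}
A streaming algorithm reads the edges in sequential passes and has too
little memory to keep them. Even an approximate maximum flow may need
$\Omega(n^2)$ bits to describe \cite{CJWY25,BSW26}. Van den Brand, Song and
Weng \cite{BSW26} observed that this obstacle disappears if the decoder is
shown the edge it is asked about, along with its cost and capacity. They
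obtained a subquadratic-space algorithm with this form of output.

\paragraph{The Existing Proof}
The algorithm of \cite{BSW26} simulates the interior point method (IPM) of
\cite{BLL21} step by step. From \cite{BLL21} it imports the convergence
theorem, an iteration for computing Lewis weights, and the analysis of the
initial and final points. From \cite{BLN20} it imports a routine for
optimizing over a mixed-norm ball. It then finds a compact representation
for each of the primal iterate, the slack, the Lewis weights and the step
direction. We know of no other proof of the theorem.

\subsection{Our Results}

We give a short proof of the main theorem of \cite{BSW26}.

\begin{theorem}[Min-cost Flow, Streaming]\label{thm:main}
Let $G$ have integer capacities and costs in $[1,W]$, let $b\in\R^V$ be a
feasible demand vector, and let $\epsilon\in(0,1]$. There is a randomized
streaming algorithm that uses $\tO(\sqrt n\log(W/\epsilon))$ passes,
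$\tO(n^{1.5}\log(W/\epsilon))$ space and $\tO(mn\log^2(W/\epsilon))$ total
time, and builds the following data structure within that space.

Given an edge $e$ together with $c_e$ and $u_e$, the data structure returns
a number $\bar f_e\in[0,u_e]$ in $\tO(\sqrt n\log(W/\epsilon))$ time. With
high probability there is a minimum-cost flow $f$ such that
$|\bar f_e-f_e|\le\epsilon$ for all $e\in E$. Within the same bounds, the
last pass can report each $\bar f_e$ as $e$ is read.
\end{theorem}

The outside results we use are one-pass spectral sparsification, approximate
Cholesky factorization of Laplacians, and the Johnson--Lindenstrauss lemma.
A standard offline flow algorithm handles the trivial case in which the
graph fits in memory.

\paragraph{Model}
As in the statement in \cite{BSW26}, a word holds a real number. Arithmetic
and elementary functions (here $\exp$, $\ln$ and $\arctan$) take constant
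time. We do not revisit the remarks of \cite{BSW26} on bit complexity, or
their result on two-party communication.

\subsection{Techniques}

We analyze a small IPM from scratch, chosen so that little has to be stored.

\begin{enumerate}
\item[(i)] \emph{There is no primal iterate.} The flow is an explicit
function of the vertex potentials and one weight per edge. Capacities hold
automatically, and no step has to repair a drift in the demands.
\item[(ii)] \emph{No Lewis weights are computed or differentiated.} Each
weight is raised or lowered according to how it compares with one leverage
score estimate. Lemma~\ref{lem:derivative} shows that this naive rule makes
progress even though it moves the center. The reason is a one-line
inequality, \eqref{eq:reflection}.
\item[(iii)] \emph{The step is a formula.} It is a gradient clipped at a
single threshold, so no optimization problem is solved or bucketed.
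\item[(iv)] \emph{The initial weights are explicit.} We make the auxiliary
star so wide that it determines all leverage scores.
\end{enumerate}

\paragraph{What Is Borrowed}
Lee and Sidford \cite{LS14,LS19} introduced the weighted central path with
$\tO(\sqrt n)$ iterations. We take from them the barrier $-\ln\cos$ that
underlies our arctangent, the calculus of leverage scores, the exponential
potential that absorbs noise, and steps bounded in both $\ell_\infty$ and a
weighted $\ell_2$ norm. Replacing Lewis weights by regularized leverage
scores of a slightly tilted matrix is an idea of van den Brand, Lee, Sidford
and Song \cite{BLSS20}. Their analysis covers one-sided constraints only,
and \cite{BLL21} returned to Lewis weights to handle capacities. From
\cite{BSW26} we take the idea of storing a transcript of sketches and
replaying it for each edge. That paper also notes that exactly centered
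flows are determined by potentials. The auxiliary star appears in
\cite{BLL21,BSW26}. Our contribution is the direct analysis for two-sided
constraints and the resulting simpler algorithm.

\subsection{Other Related Work}

Gholizadeh and Jiang \cite{GJ25} give a subquadratic two-party protocol for
minimum-cost flow, also by adapting \cite{BLL21}. A streaming IPM that works
in the dual was used in \cite{LSZ23} to solve bipartite matching in
$\tO(\sqrt m)$ passes. In $\tO(n)$ space, exact bipartite matching can be
solved in $n^{3/4+o(1)}$ passes \cite{AJJ22}, and reachability and shortest
paths in $n^{1/3+o(1)}$ passes \cite{HLMT26}.

\section{Preliminaries}

The notation $\tO$ hides powers of $\log m$, and we read $\log(W/\epsilon)$
as at least $1$. ``With high probability'' (w.h.p.) means with failure
probability $m^{-a}$ for a constant $a$ of our choice. Products, quotients
and functions of vectors are entrywise. For $w>0$ let
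$\langle x,x'\rangle_w=\sum_e w_ex_ex'_e$, with norm $\|x\|_w$, and for a
positive definite matrix let $\|x\|_{\mL}^2=x^\top\mL x$. We write
$x\approx_\eta x'$ for $\exp(-\eta)x\le x'\le\exp(\eta)x$, entrywise for
vectors and in the Loewner order for matrices. The diagonal matrices of the
vectors $d,k,\tau,x$ are $\mD,\mK,\mT,\mX$.

A \emph{scaled incidence matrix} $\mA\in\R^{m\times n}$ is obtained from the
incidence matrix of a connected loopless graph on $n+1$ vertices by deleting
one column and multiplying the rows by positive numbers. It has rank
$n\le m$, and its rows $a_e$ are nonzero. For $k\in\R^m_{>0}$, the matrix
$\mP=\mK^{1/2}\mA(\mA^\top\mK\mA)^{-1}\mA^\top\mK^{1/2}$ is an orthogonal
projection. Its diagonal entries are the \emph{leverage scores}
$\sigma_e(k)=k_e\,a_e^\top(\mA^\top\mK\mA)^{-1}a_e\in(0,1]$, and
\begin{equation}\label{eq:projection}
\sum_e\sigma_e=n,\qquad \sum_{f}\mP_{ef}^2=\sigma_e,\qquad
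\mP_{ef}^2\le\sigma_e\sigma_f .
\end{equation}

The next lemma packages the standard tools. Part (b) is the sketch of
Spielman and Srivastava \cite{SS11}.

\begin{lemma}\label{lem:tools}
Suppose the rows of a scaled incidence matrix $\mA$ arrive in a stream with
weights $k_e>0$, and let $\eta\in(0,1/2]$ satisfy $1/\eta=\tO(1)$. In one
pass, $\tO(n)$ space and $\tO(m)$ time we can compute, w.h.p.,
\begin{enumerate}
\item[(a)] a symmetric operator $\mZ\approx_\eta(\mA^\top\mK\mA)^{-1}$ that
can be applied in $\tO(n)$ time, and
\item[(b)] a matrix $\mQ$ with $\tO(1)$ rows such that
$k_e\|\mQ a_e\|_2^2\approx_\eta\sigma_e(k)$ for all $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use three results, each with accuracy $\eta'=\eta/10$.
\begin{itemize}
\item One pass, $O(n\eta'^{-2}\log n)$ space and $\tO(m)$ time suffice to
compute a $(1\pm\eta')$ spectral sparsifier of a weighted graph
\cite[Theorem 1.1]{KPPS17}.
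\item The Laplacian of a connected graph with $m'$ edges has a $(1\pm\eta')$
spectral approximation $\mC\mN\mC^\top$, with $\mN\succeq0$ diagonal and
$\mC$ a row-permuted unit triangular matrix. The expected size and
construction time are $O(m'\eta'^{-2}\log^3n)$ \cite[Theorem 3.1]{KS16}.
\item A scaled random sign matrix $\mS$ with $O(\eta'^{-2}\log m)$ rows
preserves the squared lengths of $m$ fixed vectors up to $1\pm\eta'$
\cite{JL84,Ach03}.
\end{itemize}
All three hold w.h.p. (Use $\log m$ in place of $\log n$ in the sampling
rates, and restart a factorization that runs too long.)

The matrix $\mA^\top\mK\mA$ is a Laplacian $\widehat\mL$ with one row and
column deleted. Its inverse is $\mE^\top\widehat\mL^\dagger\mE$, where
$\mE x=(x,-\mathbf 1^\top x)$. Sparsify $\widehat\mL$, factor the
sparsifier, and let $\mF=(\mN^\dagger)^{1/2}\mC^{-1}\mE$. Then
$\mZ=\mF^\top\mF$ and $\mQ=\mS\mF$ are as required.
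\end{proof}

\section{Technique Overview}

After adding a star to the graph, we may assume that filling every edge to
half its capacity meets the demands. Substituting $f_e=u_e(1/2+z_e/\pi)$
then turns minimum-cost flow into
\begin{equation}\label{eq:lp}
\min\ \gamma^\top z\quad\text{subject to}\quad
\mA^\top z=0,\quad\|z\|_\infty\le\pi/2,
\end{equation}
where $\mA$ is a scaled incidence matrix. For potentials $y$ let
$s=\mA y-\gamma$. Complementary slackness asks for
$z_e=\frac\pi2\sgn(s_e)$. We smooth this to $z_e=\arctan(s_e/r_e)$, using a
weight $r_e>0$. Exactly one $y$, the \emph{center}, makes this $z$ feasible,
and then $z$ is within $\sum_er_e$ of optimal. The goal is therefore to
shrink the weights while tracking the center.

Suppose that $r\approx\mu\tau$, where $\mu$ is a scalar and $\tau$ is a
vector of regularized leverage scores with $\sum_e\tau_e=2n$. Then one
Newton step can follow any change of $\ln r$ that is small in
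$\|\cdot\|_\infty$ and in $\|\cdot\|_\tau$. The all-ones vector has
$\tau$-norm $\sqrt{2n}$, so we can hope to shrink the weights at rate about
$1/\sqrt n$. The difficulty is that $\tau$ depends on $r$, so the weights
chase a target that they themselves move. We show that in every direction
the target moves slightly more slowly than the weights do, by a margin of
order $1/\log m$.

The weights are the only $m$-dimensional state. One update of $r_e$ depends
on the edge $e$, the old $r_e$, and $\tO(n)$ shared numbers. Keeping those
numbers from all $\tO(\sqrt n\log(W/\epsilon))$ iterations gives the space
bound.

\section{A Low Space Interior Point Method}\label{sec:ipm}

In this section $\mA$ is a scaled incidence matrix, and the pairs
$(a_e,\gamma_e)$ form the stream. Fix a large absolute constant $C$ and set
\[
\alpha=\frac1{\ln(4m)},\qquad \lambda=\frac8{\alpha^2},\qquad
\eta=\frac{\alpha^3}{C},\qquad \delta=\frac{\alpha^2\eta}{4000\sqrt n}.
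\]
Constants hidden in $O(\eta)$ and $O(\lambda\eta)$ do not depend on $C$. We
assume that $m$ exceeds a sufficiently large constant, so that in particular
$\alpha\le1/10$. We prove the following theorem; ``balanced'' and $\err$ are
explained in Definition~\ref{def:balanced}.

\begin{theorem}\label{thm:ipm}
Let $(r^0,\mu^0)$ be balanced with $\mu^0\ge1$, and suppose that $r^0_e$ can
be computed from $e$ in $O(1)$ time using $O(n)$ stored words. Let $y^0$
satisfy $\err(y^0)\le\eta$. Let $\zeta\in(0,1)$, and suppose that
$R=\ln(m\mu^0/\zeta)\le\poly(m)$. In $\tO(\sqrt nR)$ passes, $\tO(n^{1.5}R)$
space and $\tO(mnR^2)$ time we can build a data structure that maps any
given edge to a number $\bar z_e\in[-\pi/2,\pi/2]$ in $\tO(\sqrt nR)$ time.
W.h.p., $\|\bar z-z\|_\infty\le\zeta$ for a feasible point $z$ of
\eqref{eq:lp} whose value is within $\zeta$ of optimal.
\end{theorem}

\subsection{Centers and Balanced Weights}

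For $r\in\R^m_{>0}$ and $y\in\R^n$ define
\[
s=\mA y-\gamma,\qquad z=\arctan(s/r),\qquad \ell=\sqrt{r^2+s^2},\qquad
d=r/\ell^2,\qquad k=d\,r^{-\alpha}.
\]
Note that $d_e=\partial z_e/\partial s_e$. The map $y\mapsto\mA^\top z$ is
the gradient of the coercive function
$\sum_e\int_0^{s_e}\arctan(t/r_e)\,dt$, whose Hessian
$\mL=\mA^\top\mD\mA$ is positive definite. Hence $\mA^\top z=0$ has a unique
solution $y(r)$, the \emph{center}. It is smooth in $r$ by the implicit
function theorem. From now on $s,z,\ell,d,k,\mL$ denote values at the
center, and we write $z(y),d(y),k(y)$ for the values at another point $y$.

\begin{definition}\label{def:balanced}
For $r\in\R^m_{>0}$ and $\mu>0$ let
\[
\tau=\sigma(k)+\frac nm,\qquad v=\ln\frac{\mu\tau}{r},\qquad
\Phi=\sum_e\cosh(\lambda v_e),\qquad
\err(y)=\frac{\|y-y(r)\|_{\mL}}{\sqrt\mu}.
\]
The pair $(r,\mu)$ is \emph{balanced} if $\Phi\le m^2$.
\end{definition}

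We always have $n/m\le\tau_e\le2$ and $\sum_e\tau_e=2n$. A balanced pair
satisfies $\exp(\lambda|v_e|)\le(4m)^2$ for every $e$, and hence
\begin{equation}\label{eq:balanced}
r\approx_{\alpha/4}\mu\tau .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $(r,\mu)$ be balanced. Then $z$ is feasible for \eqref{eq:lp} and within
$4n\mu$ of optimal. Moreover,
\begin{equation}\label{eq:stable}
|a_e^\top x|\le3\ell_e\|x\|_{\mL}/\sqrt\mu
\qquad\text{for all $x\in\R^n$ and all $e$.}
\end{equation}
\end{lemma}
\begin{proof}
Feasibility is the definition of the center. Every feasible $z'$ has
$\gamma^\top z'=-s^\top z'$. Since $z_e$ has the sign of $s_e$,
\[
\gamma^\top(z-z')\le\sum_e|s_e|\Big(\frac\pi2-|z_e|\Big)
=\sum_{e:\,s_e\ne0}|s_e|\arctan\frac{r_e}{|s_e|}\le\sum_er_e\le4n\mu .
\]
By \eqref{eq:balanced}, any two entries of $r$ differ by a factor of at most
$4m$. Any two entries of $k/d=r^{-\alpha}$ therefore differ by a factor of
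at most $(4m)^\alpha<3$. It follows that
$\sigma(d)\le3\sigma(k)\le6r/\mu$, so
$a_e^\top\mL^{-1}a_e=\sigma_e(d)/d_e\le6\ell_e^2/\mu$. Cauchy--Schwarz gives
\eqref{eq:stable}.
\end{proof}

\begin{lemma}[Newton step]\label{lem:newton}
Let $(r,\mu)$ be balanced and $\err(y)\le3\eta$. Then
$d(y)\approx_{O(\eta)}d$ and $\|z(y)-z\|_\infty\le6\err(y)$. If
$\mZ\approx_\eta(\mA^\top\mD(y)\mA)^{-1}$, then $y^+=y-\mZ\mA^\top z(y)$
satisfies $\err(y^+)\le\err(y)/3$.
\end{lemma}
\begin{proof}
On the segment from $y(r)$ to $y$, inequality \eqref{eq:stable} shows that
$s_e$ moves by at most $3\ell_e\err(y)\le9\eta\ell_e$. The same bound then
holds for the change in $\ell_e$. So $d(y')\approx_{O(\eta)}d$ at every
point $y'$ of the segment. Averaging over the segment gives
\[
z(y)-z=\bar\mD\mA\,(y-y(r))\qquad\text{with }\bar d\approx_{O(\eta)}d .
\]
As $d_e\ell_e\le1$, this proves the bound on $\|z(y)-z\|_\infty$. Let
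$\bar\mL=\mA^\top\bar\mD\mA$. Since $\mA^\top z=0$, we have
$y^+-y(r)=(\mI-\mZ\bar\mL)(y-y(r))$. Both $\mL^{1/2}\mZ\mL^{1/2}$ and
$\mL^{-1/2}\bar\mL\mL^{-1/2}$ are within $O(\eta)$ of $\mI$ in operator
norm. Thus $\mI-\mZ\bar\mL$ has norm $O(\eta)\le1/3$ with respect to
$\|\cdot\|_{\mL}$.
\end{proof}

\subsection{The Effect of Changing the Weights}

The next lemma says that moving $\ln r$ in a direction $h$ moves
$\ln(\tau/r)$ against $h$. Part (b) says so on average, and part (c) says so
on each edge where $|h_e|$ is large.

\begin{lemma}\label{lem:derivative}
Let $(r,\mu)$ be balanced and $h\in\R^m$. Let dots denote derivatives as $r$
moves with $\dot r=hr$ and $y=y(r)$ follows the center. Let
$w=\dot\tau/\tau-h$ be the derivative of $\ln(\tau/r)$. Then
\begin{enumerate}
\item[(a)] $\|\dot y\|_{\mL}\le\frac43\sqrt\mu\,\|h\|_\tau$ and
$|\dot d_e/d_e|\le|h_e|+8\|h\|_\tau$ for all $e$;
\item[(b)] $\langle h,w\rangle_\tau\le-\frac\alpha2\|h\|_\tau^2$ and
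$\|w\|_\tau\le3\|h\|_\tau$;
\item[(c)] for each $e$ there is $j_e\in[\alpha,3]$ with
$|w_e+j_eh_e|\le10\|h\|_\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Proof of (a).}
Put $\beta=s/\ell\in[-1,1]^m$, $\rho=\dot s/\ell$ and $\xi=\beta h-\rho$.
Then $\dot z=(r\dot s-s\dot r)/\ell^2=-r\xi/\ell$. Since $\mA^\top\dot z=0$
and $\dot s=\mA\dot y$, we get
$0=\dot s^\top\dot z=-\langle\rho,\xi\rangle_r$. So $\beta h=\rho+\xi$ is an
orthogonal decomposition, and by \eqref{eq:balanced}
\[
\|\dot y\|_{\mL}=\|\rho\|_r\le\|h\|_r\le\tfrac43\sqrt\mu\,\|h\|_\tau .
\]
Now \eqref{eq:stable} gives $\|\rho\|_\infty\le4\|h\|_\tau$. Differentiating
$d=r/(r^2+s^2)$ yields
\begin{equation}\label{eq:p}
p:=\dot d/d=(2\beta^2-1)h-2\beta\rho=2\beta\xi-h,
\end{equation}
and the first expression gives the bound on $\dot d_e/d_e$.

\medskip\noindent\textbf{Proof of (b).}
By orthogonality, $\langle\beta h,\xi\rangle_r=\|\xi\|_r^2$. The second
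expression in \eqref{eq:p} therefore gives
\begin{equation}\label{eq:reflection}
\|p\|_r^2=\|h\|_r^2-4\|\xi\|_r^2+4\|\beta\xi\|_r^2\le\|h\|_r^2 .
\end{equation}
By \eqref{eq:balanced},
$\|p\|_\tau^2\le\exp(\alpha/2)\|h\|_\tau^2\le(1+\alpha)\|h\|_\tau^2$. In
particular $q:=\dot k/k=p-\alpha h$ satisfies $\|q\|_\tau\le2\|h\|_\tau$.

Let $\sigma=\sigma(k)$, and let $\mP$ be the corresponding projection.
Differentiating the matrix inverse in the definition of $\sigma_e$ gives
\begin{equation}\label{eq:tau}
\dot\tau_e=\sigma_eq_e-\sum_f\mP_{ef}^2\,q_f .
\end{equation}
Write this as $\dot\tau=\mM q$, with $\mM$ symmetric. By
\eqref{eq:projection}, every $x\in\R^m$ satisfies
\[
x^\top\mM x=\frac12\sum_{e,f}\mP_{ef}^2(x_e-x_f)^2
\qquad\text{and}\qquad
x^\top\mM x=\|x\|_\sigma^2-\|\mP\mX\mP\|_F^2 .
\]
Hence $0\preceq\mM\preceq\mT$. Thus $\mT^{-1}\mM$ does not increase
$\|\cdot\|_\tau$, and $w=\mT^{-1}\mM q-h$ has $\|w\|_\tau\le3\|h\|_\tau$.
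Using $2h^\top\mM p\le h^\top\mM h+p^\top\mM p$, we also get
\begin{align*}
\langle h,w\rangle_\tau
&=h^\top\mM p-\alpha\,h^\top\mM h-\|h\|_\tau^2\\
&\le\Big(\frac12-\alpha\Big)\|h\|_\tau^2+\frac12\|p\|_\tau^2-\|h\|_\tau^2
\ \le\ -\frac\alpha2\|h\|_\tau^2 .
\end{align*}

\noindent\textbf{Proof of (c).}
Let $j_e=1+(1+\alpha-2\beta_e^2)\,\sigma_e/\tau_e\in[\alpha,2+\alpha]$. By
\eqref{eq:p} and \eqref{eq:tau},
\[
w_e+j_eh_e=-\frac{\sigma_e}{\tau_e}\,2\beta_e\rho_e
-\frac1{\tau_e}\sum_f\mP_{ef}^2\,q_f .
\]
The first term is at most $8\|h\|_\tau$ in absolute value. For the second,
Cauchy--Schwarz and \eqref{eq:projection} give
\[
\sum_f\mP_{ef}^2|q_f|
\le\Big(\sum_f\mP_{ef}^2\Big)^{1/2}\Big(\sum_f\sigma_e\sigma_fq_f^2\Big)^{1/2}
=\sigma_e\|q\|_\sigma\le2\tau_e\|h\|_\tau .\qedhere
\]
\end{proof}

\subsection{Correcting the Weights}

Let $(r,\mu)$ be balanced, and suppose we have an estimate
$\ttau\approx_{O(\eta)}\tau$. Let $\clip$ truncate each entry to $[-1,1]$,
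and let $\sgn(0)=1$. The correction is
\begin{equation}\label{eq:step}
\tv=\ln\frac{\mu\ttau}{r},\qquad
g=\frac{\sgn(\tv)\cosh(\lambda\tv)}{\ttau},\qquad
h=\eta\,\clip(g/\theta),
\end{equation}
where $\theta$ is the least power of two for which
$\|h\|_{\ttau}\le\alpha\eta/40$.

This $\theta$ exists and lies in $[1/2,2m^3]$. Indeed, $\theta\le1/4$ clips
every entry and gives $\|h\|_{\ttau}\ge\eta$. On the other hand, any
$\theta\ge m^3$ is large enough, because $\Phi\le m^2$ implies
$\|g\|_{\ttau}^2\le8m^5$. Halving $\theta$ at most doubles $\|h\|_{\ttau}$,
so the chosen step also satisfies $\|h\|_{\ttau}\ge\alpha\eta/80$.

\begin{lemma}\label{lem:step}
The pair $(r\exp(h),\,\mu\exp(-\delta))$ is balanced. A point with
$\err\le\eta$ for the old pair has $\err\le3\eta$ for the new pair.
\end{lemma}
\begin{proof}
Follow the path $(r\exp(th),\,\mu\exp(-t\delta))$ for $t\in[0,1]$, keeping
$h,g,\theta,\ttau,\tv$ fixed. Suppose the path is balanced on $[0,t]$. We
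will show that at time $t$,
\begin{equation}\label{eq:drift}
\dot\Phi/\lambda\le4\eta m-\delta\Phi .
\end{equation}
The right-hand side is negative when $\Phi=m^2$, since $n\le m$ and $m$ is
large. So $\Phi$ can never cross $m^2$, and the whole path is balanced.

\medskip\noindent\textbf{The estimates remain valid.}
Along the path $r/\mu$ changes by a factor of at most $\exp(2\eta)$. By
\eqref{eq:balanced}, $\tau$ stays within a factor $2$ of $\ttau$ on $[0,t]$,
and hence
\begin{equation}\label{eq:size}
\alpha\eta/160\le\|h\|_\tau\le\alpha\eta/20 .
\end{equation}
Lemma~\ref{lem:derivative}(c) now gives
\begin{equation}\label{eq:clipped}
\|w\|_\infty\le4\eta,\qquad\text{and}\qquad
\sgn(h_e)\,w_e\le-\alpha\eta/2\quad\text{whenever }|h_e|=\eta .
\end{equation}
Since $\dot v_e=w_e-\delta$ and $\dot\tau/\tau=w+h$, at time $t$ we have
$\|v-\tv\|_\infty=O(\eta)$ and $\tau\approx_{O(\eta)}\ttau$. Recall that
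$\lambda\eta=8\alpha/C$, and note that $|\sinh a-\sgn(a)\cosh a|\le1$ for
all real $a$. For large $C$ we conclude that
\begin{equation}\label{eq:noise}
\cosh(\lambda v_e)\le2\tau_e|g_e|,\qquad
|\sinh(\lambda v_e)-\tau_eg_e|\le\frac\alpha{12}\,\tau_e|g_e|+1 .
\end{equation}

\noindent\textbf{The potential falls.}
For $x\in\R^m$ let
$\Gamma(x)=\sum_e\tau_e\big(x_ew_e+\frac\alpha{12}|x_ew_e|\big)$. By
\eqref{eq:clipped} and \eqref{eq:noise},
\begin{equation}\label{eq:phidot}
\dot\Phi/\lambda=\sum_e\sinh(\lambda v_e)(w_e-\delta)
\le\Gamma(g)+4\eta m+\delta\Phi .
\end{equation}
Split $g=\frac\theta\eta h+\hat g$. The remainder $\hat g$ is supported on
entries with $|h_e|=\eta$, where it has the sign of $h_e$. Hence
$|g|=\frac\theta\eta|h|+|\hat g|$ and
$\Gamma(g)=\frac\theta\eta\Gamma(h)+\Gamma(\hat g)$.

For the first part we use Lemma~\ref{lem:derivative}(b), then
\eqref{eq:size} and $\sum_e\tau_e|h_e|\le\sqrt{2n}\,\|h\|_\tau$:
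\[
\Gamma(h)\le-\frac\alpha2\|h\|_\tau^2+\frac\alpha{12}\|h\|_\tau\|w\|_\tau
\le-\frac\alpha4\|h\|_\tau^2
\le-\frac{\alpha^2\eta}{640\sqrt{2n}}\sum_e\tau_e|h_e| .
\]
For the second part, \eqref{eq:clipped} gives
$\Gamma(\hat g)\le-\frac{\alpha\eta}4\sum_e\tau_e|\hat g_e|$. Adding the two
parts and using \eqref{eq:noise},
\[
\Gamma(g)\le-\frac{\alpha^2\eta}{640\sqrt{2n}}\sum_e\tau_e|g_e|
\le-\frac{\alpha^2\eta}{1280\sqrt{2n}}\,\Phi\le-2\delta\Phi .
\]
Substituting this into \eqref{eq:phidot} proves \eqref{eq:drift}.

\medskip\noindent\textbf{The center moves little.}
By Lemma~\ref{lem:derivative}(a) and \eqref{eq:size}, $d$ changes by a
factor $\exp(O(\eta))$ along the path. So the norms
$\|\cdot\|_{\mL}/\sqrt\mu$ at any two times agree within a factor $3/2$. By
the same lemma, the center has speed at most $\eta$ in the current norm. The
new error is therefore at most $\frac32(\eta+\eta)=3\eta$.
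\end{proof}

\subsection{Implicit Representation of the Weights}

\begin{algorithm}[ht]
\caption{One iteration. The weights $r$ are never stored.}\label{alg:iter}
\begin{algorithmic}[1]
\State \textbf{Pass 1.} Compute $\mQ$ by Lemma~\ref{lem:tools}(b) for the
weights $k(y)$. This defines $\ttau_e=k_e(y)\|\mQ a_e\|_2^2+n/m$.
\State \textbf{Pass 2.} Accumulate $\|h\|_{\ttau}^2$ from \eqref{eq:step}
for every power of two in $[1/2,2m^3]$, and select $\theta$.
\State Append $(y,\mu,\mQ,\theta)$ to the transcript. This implicitly sets
$r\gets r\exp(h)$. Set $\mu\gets\mu\exp(-\delta)$.
\State \textbf{Pass 3.} With the new $r$, accumulate $\mA^\top z(y)$ and
compute $\mZ$ by Lemma~\ref{lem:tools}(a) for the weights $d(y)$. Set
$y\gets y-\mZ\mA^\top z(y)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ipm}]
Starting from $(r^0,\mu^0,y^0)$, repeat Algorithm~\ref{alg:iter} until
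$4n\mu\le\zeta$. This takes $T=O(R/\delta)=\tO(\sqrt nR)$ iterations. Then
repeat Pass 3 another $O(R)$ times, and answer queries with
$\bar z_e=z_e(y)$.

\medskip\noindent\textbf{Correctness.}
There are $\poly(m)$ calls to Lemma~\ref{lem:tools}, each with fresh
randomness, so w.h.p.\ all of them succeed. We claim that every iteration
starts with $(r,\mu)$ balanced and $\err(y)\le\eta$. Given this,
Lemma~\ref{lem:newton} shows $k(y)\approx_{O(\eta)}k$, and so
$\ttau\approx_{O(\eta)}\tau$. By Lemma~\ref{lem:step} the new pair is
balanced and $\err(y)\le3\eta$. The Newton step restores $\err(y)\le\eta$,
which proves the claim by induction.

By Lemma~\ref{lem:basic}, the point $z$ at the final center is feasible and
within $\zeta$ of optimal. By Lemma~\ref{lem:newton}, the extra Newton steps
bring $\err(y)$ below $\zeta/6$, and then $\|\bar z-z\|_\infty\le\zeta$.

\medskip\noindent\textbf{Complexity.}
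Each record of the transcript has $\tO(n)$ words. Given an edge $e$, one
record, and the value of $r_e$ before that record, we can evaluate
$k_e(y)$, $\ttau_e$, $h_e$ and the next value of $r_e$ in $\tO(1)$ time,
because $a_e$ has at most two nonzero entries. Replaying the transcript from
$r_e^0$ thus yields the current $r_e$ in $\tO(T)$ time. Every other quantity
that a pass or a query needs for $e$ follows from $r_e$ in $\tO(1)$ time. So
a query takes $\tO(T)$ time and a pass takes $\tO(mT)$ time. In total we use
$O(T)$ passes, $\tO(nT)$ space and $\tO(mT^2)$ time.
\end{proof}

\section{Initial Flow and Complete Algorithm}

We discard self-loops, which carry no flow in an optimal solution, and
isolated vertices. From here on $m$ denotes $|E|+2n=O(|E|)$. If $m$ is
bounded by a constant, or if $m<\log(W/\epsilon)$, we store the graph and
run Orlin's strongly polynomial algorithm \cite{Orl93}. It takes $\tO(m^2)$
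time and $O(m)$ space, which meets the bounds of Theorem~\ref{thm:main}.
(Average its flow over identical parallel edges so that queries are well
defined.) We may therefore assume that $m$ is large and that
$\log(W/\epsilon)\le m$.

\subsection{Auxiliary Graph and Initial Point}

Let $\Delta_i$ be $b_i$ minus the net inflow of $u/2$ at vertex $i$. Since
$b$ is feasible, $|\Delta_i|\le mW$. Let $U=m^4W$. Add a vertex $o$ of
demand zero. For each $i\in V$, add an edge $(o,i)$ of capacity $U+\Delta_i$
and an edge $(i,o)$ of capacity $U-\Delta_i$, both of cost $nW$. These
\emph{star edges} are computed in one pass, kept in memory, and appended to
every later pass.

In the auxiliary graph $u/2$ is feasible. Let $a_e$ be $u_e/\pi$ times the
incidence vector of $e$ with coordinate $o$ deleted, and let
$\gamma_e=u_ec_e/\pi$. Then $x=u(1/2+z/\pi)$ is a feasible flow exactly when
$z$ is feasible for \eqref{eq:lp}, and its cost is
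$c^\top u/2+\gamma^\top z$.

\begin{lemma}\label{lem:init}
Let $\mu^0=m^5\|\gamma\|_1$. Let $r^0_e=\mu^0n/m$ on original edges and
$r^0_e=\mu^0(1/2+n/m)$ on star edges. Then $(r^0,\mu^0)$ is balanced and
$\err(0)\le\eta$.
\end{lemma}
\begin{proof}
Write $r=r^0$, and note that $r_e\ge m^4\|\gamma\|_1$. At the center,
$\sum_es_ez_e=-\gamma^\top z\le2\|\gamma\|_1$, and every term of the sum is
nonnegative. So $t=|s_e|/r_e$ satisfies $t\arctan t\le2m^{-4}$, which gives
$|s_e|\le2m^{-2}r_e$. Since $d_e\le1/r_e$,
\[
\err(0)^2=\frac1{\mu^0}\sum_ed_e(s_e+\gamma_e)^2
\le\frac{9m^{-4}}{\mu^0}\sum_er_e=18nm^{-4}\le\eta^2 .
\]
The bound on $s_e$ also shows that $k\approx_{O(m^{-4})}r^{-1-\alpha}$.

The matrix $\mA^\top\mK\mA$ is the Laplacian with conductances
$k_eu_e^2/\pi^2$, with the row and column of $o$ deleted. Leverage scores
are unchanged by a common rescaling of the conductances. Rescale them so
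that every star edge has conductance $1\pm O(m^{-3})$. An original edge then
has conductance $O((W/U)^2m^{1+\alpha})=O(m^{-6})$, so the matrix is
$\approx_{O(m^{-3})}2\mI$. Hence star edges have leverage score
$1/2\pm O(m^{-3})$, and original edges have leverage score $O(m^{-6})$. This
gives $\|v\|_\infty=O(m^{-3})$ and $\Phi\le2m$.
\end{proof}

\subsection{Distance to an Optimal Flow}

The last ingredient is a standard use of flow decomposition; \cite{BSW26}
uses a similar argument.

\begin{lemma}\label{lem:round}
Let $x$ be a feasible flow of the auxiliary graph whose cost is within
$\zeta$ of optimal. Then $G$ has a minimum-cost flow $f$ with
$|x_e-f_e|\le\zeta$ for all $e\in E$.
\end{lemma}
\begin{proof}
Among the optimal flows of the auxiliary graph, choose $f$ to minimize
$\|x-f\|_1$. Decompose the circulation $x-f$ as $\sum_i\nu_i\chi_i$, where
$\nu_i>0$ and each $\chi_i\in\{0,\pm1\}^m$ is a simple cycle whose signs
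agree with $x-f$. Each flow $f+\nu_i\chi_i$ is feasible and closer to $x$,
so it is not optimal. Costs are integers, so $c^\top\chi_i\ge1$. Hence
$\|x-f\|_\infty\le\sum_i\nu_i\le c^\top(x-f)\le\zeta$.

Suppose that $f$ uses a star edge. Decompose $f'-f$ in the same way, where
$f'$ is a feasible flow of $G$. Some cycle lowers the flow on two star edges
and has at most $n-1$ other edges. Its cost is at most $(n-1)W-2nW<0$,
contradicting the optimality of $f$. So $f$ is a flow of $G$, and it is
optimal there.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:ipm} with the initial pair of Lemma~\ref{lem:init},
with $y^0=0$ and $\zeta=\epsilon/(2W)$. Since $1\le\mu^0\le\poly(m)W^2$, we
have $R=O(\log(mW/\epsilon))\le\poly(m)$. This gives the stated bounds on
passes, space, total time and query time.

On a query $e$, return $\bar f_e=u_e(1/2+\bar z_e/\pi)\in[0,u_e]$. Let $z$
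be the point promised by Theorem~\ref{thm:ipm}, and let $x=u(1/2+z/\pi)$.
Lemma~\ref{lem:round} gives a minimum-cost flow $f$ of $G$ with
\[
|\bar f_e-f_e|\le|\bar f_e-x_e|+|x_e-f_e|\le W\zeta/\pi+\zeta\le\epsilon
\qquad\text{for all }e\in E .
\]
To report the flow in the stream, make one more pass and query each edge as
it arrives. This adds $\tO(m\sqrt n\log(W/\epsilon))$ time.
\end{proof}

\end{document}
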